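\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\title{The Burris--Schelp Conjecture Holds Asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\vd}{\chi'_{\mathrm{vd}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\begin{abstract}
A proper edge-colouring is vertex-distinguishing if no two vertices see the same set of colours. Counting the sets available to the vertices of each degree gives a lower bound $k=k(G)$ on the number of colours. Burris and Schelp conjectured in 1997 that $k+1$ colours suffice for every graph $G$ which has such a colouring at all. We prove that $k+O(k^{6/7})$ colours suffice, so the conjecture holds asymptotically for all graphs. The best previous bound of this kind was $5.5k+6.5$.

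For graphs of minimum degree $\delta\ge3$ we also obtain the bound $k+O(k/\delta)$, which is within an additive constant of the conjecture when $\delta=\Omega(k)$. The proof adapts the two-stage method behind the conflict-free covering theorem of Joos, Mubayi, and Smith to conflicts of unbounded size.
\end{abstract}

\maketitle

\section{Introduction}

Many problems in graph colouring ask for an edge-colouring from which the vertices can be identified. One of the most studied was introduced by Burris and Schelp~\cite{BS}, and independently by \v{C}ern\'y, Hor\v{n}\'ak, and Sot\'ak~\cite{CHS}. The \emph{colour set} of a vertex is the set of colours on its edges, and a proper edge-colouring is \emph{vertex-distinguishing} if all colour sets are different. A graph $G$ has such a colouring exactly when it has no isolated edge and at most one isolated vertex. We then call $G$ \emph{distinguishable}, and write $\vd(G)$ for the least number of colours needed. If $G$ has $n_d$ vertices of degree $d$, then clearly $\vd(G)$ is at least
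\[
k(G):=\min\left\{k:\binom kd\ge n_d\text{ for every }d\right\}.
\]
Burris and Schelp~\cite{BS} conjectured that $\vd(G)\le k(G)+1$ for every distinguishable graph.

Bazgan, Harkat-Benhamdine, Li, and Wo\'zniak~\cite{BHLW} proved that $\vd(G)\le|V(G)|+1$. The conjecture itself was verified for unions of cycles and for unions of paths by Balister, Bollob\'as, and Schelp~\cite{BBS}, and for graphs with $\Delta(G)\ge\sqrt{2|V(G)|}+4$ and $\delta(G)\ge5$ by Balister, Kostochka, Li, and Schelp~\cite{BKLS}. More recently, Gao, Shan, Wang, and Zhou~\cite{GSWZ} obtained the general bound $\vd(G)\le5.5k(G)+6.5$, as well as the bound $k(G)+3$ for $d$-regular graphs with $d\ge\log_2|V(G)|\ge8$. Czerwi\'nski~\cite{Cz} has just shown that $\vd(G)=(1+o(1))k(G)$ for regular graphs of fixed degree.

Each of the sharp or asymptotically sharp results above restricts the degrees of $G$. In a general graph, vertices of every degree from $1$ to about $k(G)$ may be present and adjacent to one another. Those of small degree may have to use nearly all of the available sets, those of large degree may see nearly all of the colours, and the number of vertices may be exponential in $k(G)$. We show that these difficulties can be handled simultaneously, and thereby determine $\vd(G)$ asymptotically for all graphs.

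\subsection{Main theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every distinguishable graph $G$ satisfies
\[
k(G)\le\vd(G)\le k(G)+C\,k(G)^{6/7}.
\]
\end{theorem}

This settles the asymptotic form of the Burris--Schelp conjecture. We do not prove the exact form, in which the error term is $1$.

Our approach comes from the conflict-free covering theorem of Joos, Mubayi, and Smith~\cite{JMS}, which generalises a two-stage colouring method of Bennett, Cushman, Dudek, and Pra{\l}at~\cite{BCDP}. In the first stage of that method, almost everything is coloured, and so evenly that few conflicts threaten any item left over. In the second, the leftover items receive random colours from a small reserve. Each threat is weighted by the probability that it is realised, and the Lov\'asz Local Lemma shows that all of them can be avoided. For us, a conflict is a colouring of the edges at two vertices which gives them equal colour sets.

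The theorem of~\cite{JMS} cannot be applied directly. Our conflicts have unbounded size, and they violate its codegree condition even in bounded degree. Indeed, in a $d$-regular graph with $\binom kd$ vertices, a colouring of the edges at one vertex lies in about $k^d$ conflicts, whereas at most $k^{d-\varepsilon}$ are allowed. We therefore keep the scheme and its second stage, but obtain the evenness in the first stage from an exchange argument. This argument extends the balanced colouring theorem of~\cite{BKLS}. Following a balancing step by a recolouring with fresh colours is also the strategy of~\cite{GSWZ}. For vertices of small degree we colour in successive rounds, as do Czerwi\'nski~\cite{Cz} and, for harmonious colourings, Edwards~\cite{Ed}.

\subsection{Notation}

Graphs are finite and simple. Multigraphs may have parallel edges but no loops. Write $[n]=\{1,\dots,n\}$, and abbreviate $T\cup\{a\}$ and $T\setminus\{a\}$ to $T+a$ and $T-a$. We write $d(v)$ for the degree of $v$ in $G$ and $k$ for $k(G)$. We often use that $\Delta(G)\le k$ and $n_d\le\binom kd\le k^d/d!$. An isolated vertex is the only vertex with an empty colour set, so we assume throughout that $G$ has none. All implicit constants are absolute.

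\subsection{This paper}

Section~\ref{sec:app} states two further results, which are deduced in Appendix~\ref{sec:appendix}. Section~\ref{sec:prep} contains the exchange argument and the two results that we quote. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, starting with an outline.

\section{Applications}\label{sec:app}

\subsection{Graphs of large minimum degree}

When there are no vertices of small degree, the second half of our proof can be used on its own.

\begin{theorem}\label{thm:mindeg}
Every graph $G$ with minimum degree $\delta\ge3$ satisfies
\[
\vd(G)\le k(G)+1+\left\lceil\frac{320\,k(G)}{\delta-1}\right\rceil.
\]
\end{theorem}

In particular, $\vd(G)=k(G)+O(1)$ whenever $\delta$ is at least a fixed proportion of $k(G)$. This extends the result of~\cite{GSWZ} on regular graphs to irregular ones, with a larger additive constant.

\subsection{Irregular colourings}

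The \emph{irregular colouring number} $c(G)$, studied by Aigner, Triesch, and Tuza~\cite{ATT}, is the least number of colours in a not necessarily proper edge-colouring in which different vertices see different multisets of colours. The next result determines it asymptotically whenever $\Delta(G)=o(k(G))$, and so for all large distinguishable graphs of bounded degree.

\begin{theorem}\label{thm:irregular}
Every distinguishable graph $G$ with at least one edge satisfies
\[
k(G)-\Delta(G)+1\le c(G)\le k(G)+O\big(k(G)^{6/7}\big).
\]
\end{theorem}

\section{Preparation for the Proof}\label{sec:prep}

\subsection{Balanced colourings}

Given an edge-colouring and a vertex set $X$, let $n_X(S)$ be the number of vertices of $X$ with colour set $S$. Say that $X$ is \emph{distinguished} if $n_X(S)\le1$ for all $S$. With a single cell and nothing protected, the following lemma is the balanced colouring theorem of~\cite{BKLS}, and our proof is based on their exchange argument. We need to balance many cells at once without spoiling those which are already distinguished.

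\begin{lemma}\label{lem:balance}
Let the vertex set of a graph $F$ be partitioned into cells, some of which are declared protected. Suppose that $F$ has a proper edge-colouring with colours from $[K]$ in which every protected cell is distinguished. Then it has such a colouring in which, moreover,
\[
n_X(S)\le|X|\Big/\binom K{|S|}+2
\]
for every cell $X$ and every $S\subseteq[K]$.
\end{lemma}

\begin{proof}
Among the proper colourings from $[K]$ in which all protected cells are distinguished, call those which minimise $\Phi:=\sum_X\sum_Sn_X(S)^2$ \emph{optimal}. By averaging, it suffices to show that in every optimal colouring we have $n_X(S)\le n_X(S')+2$ whenever $|S|=|S'|$.

Fix an optimal colouring and two colours $a\ne b$. A \emph{bin} consists of a cell $X$ and a pair of sets $T+a,T+b$ with $a,b\notin T$. Its \emph{members} are the vertices of $X$ with one of these colour sets, its \emph{counts} are $n_X(T+a)$ and $n_X(T+b)$, and its \emph{imbalance} is the absolute difference of the counts. For a given number of members, the contribution of a bin to $\Phi$ is strictly increasing in its imbalance.

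Let $W$ be the set of vertices which see exactly one of $a,b$, so that the bins partition $W$. Each vertex of $W$ is an end of exactly one maximal path coloured with $a$ and $b$. These paths define a perfect matching $M_1$ on $W$. Within each bin, match as many members seeing $a$ as possible with members seeing $b$, and let $M_2$ be the union of these matchings. A bin of imbalance $z$ has $z$ members missed by $M_2$, all with the more frequent of its two sets.

Each vertex $v\in W$ missed by $M_2$ is an end of a path component $Q$ of $M_1\cup M_2$, whose other end $v'\ne v$ is also missed by $M_2$. Interchange $a$ and $b$ on all the paths of $F$ which correspond to $M_1$-edges of $Q$. The colouring stays proper, and colour sets change only at the vertices of $Q$. Two vertices joined by an $M_2$-edge of $Q$ simply exchange their sets, so only $v$ and $v'$ affect the counts. If they lie in different bins, the imbalance of each changes from some $z\ge1$ to $|z-2|$. If they lie in the same bin, its imbalance changes from some $z\ge2$ to $|z-4|$. No imbalance increases, so protected cells stay distinguished. By optimality, no imbalance decreases either. Thus $v,v'$ lie either in two bins of imbalance $1$, which we call \emph{mates}, or in one bin of imbalance $2$. We conclude the following.
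\begin{enumerate}[(B1)]
\item Every bin has imbalance at most $2$. The bins of imbalance $1$ are partitioned into pairs of mates.
\item Any bin of positive imbalance can be \emph{flipped}: there is an optimal colouring in which its two counts are interchanged, as are those of its mate if it has one, and every other value $n_X(S)$ is unchanged.
\end{enumerate}

Now suppose that $n_X(S)\ge n_X(S')+3$ for some optimal colouring, cell $X$, and sets with $|S|=|S'|$. Choose all of these to minimise $|S\setminus S'|$, which is at least $2$ by (B1). Write $n=n_X$, and call an optimal colouring \emph{bad} if it has these same values of $n(S)$ and $n(S')$. Say that $U$ is \emph{intermediate} if $|U|=|S|$, $S\cap S'\subseteq U\subseteq S\cup S'$, and $U\ne S,S'$. By minimality, in every bad colouring,
\begin{equation}\label{eq:between}
n(S)-2\le n(U)\le n(S')+2\qquad\text{for all intermediate }U.
\end{equation}

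Take a bad colouring, $a\in S\setminus S'$, and $b\in S'\setminus S$. By \eqref{eq:between} we have $n(S-a+b)<n(S)$, so the bin of $S$ can be flipped. This raises $n(S-a+b)$ to the old value of $n(S)$. By minimality, the flip must also change $n(S')$. Hence the bins of $S$ and $S'$ are mates, and using \eqref{eq:between} we get
\begin{equation}\label{eq:mates}
n(S-a+b)=n(S)-1,\qquad n(S'-b+a)=n(S')+1\le n(S)-2.
\end{equation}
This holds for every bad colouring and all such $a,b$.

By \eqref{eq:mates}, there are a bad colouring and an intermediate $U$ with $n(U)\le n(S)-2$. Choose them to minimise $|S\setminus U|$, which is at least $2$, again by \eqref{eq:mates}. Let $a\in S\setminus U$, $b\in U\setminus S$, and $U_0:=U-b+a$. Then $U_0$ is intermediate and closer to $S$, so $n(U_0)>n(U)$. The bin of $U_0$ and $U$ is neither the bin of $S$ nor that of $S'$, and the latter two are mates of each other. Flipping it therefore gives a bad colouring with $n(U_0)\le n(S)-2$, a contradiction.
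\end{proof}

\subsection{Edge-colourings of multigraphs}

For a multigraph $M$, let $\Gamma(M)$ be the maximum of $2e(U)/(|U|-1)$ over all vertex sets $U$ of odd size at least $3$, where $e(U)$ is the number of edges inside $U$. (Put $\Gamma(M)=0$ if there is no such set.) We use the following approximate form of the Goldberg--Seymour conjecture, due to Scheide~\cite{Sch} and to Chen, Yu, and Zang~\cite{CYZ}.

\begin{theorem}\label{thm:multi}
Every multigraph $M$ satisfies $\chi'(M)\le\max\big\{\Delta(M)+\sqrt{\Delta(M)/2},\,\lceil\Gamma(M)\rceil\big\}$.
\end{theorem}

\subsection{The Lov\'asz Local Lemma}

Since our conflicts vary in size, we use a weighted form of the local lemma.

\begin{lemma}\label{lem:lll}
Consider finitely many independent random variables and finitely many events, each event $E$ being determined by a non-empty set $\operatorname{var}(E)$ of the variables. Define the weight of $E$ to be $2^{|\operatorname{var}(E)|}\PP[E]$. If, for each variable, the events involving it have total weight at most $1/2$, then with positive probability none of the events occurs.
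\end{lemma}

\begin{proof}
Let $x_E\le1/2$ be the weight of $E$. The product of $1-x_{E'}$ over all events $E'$ sharing a variable with $E$ is at least $2^{-|\operatorname{var}(E)|}$. Hence $\PP[E]$ is at most $x_E$ times this product, which is the hypothesis of the general local lemma~\cite[Lemma~5.1.1]{AS}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof outline}

Given a threshold $D$, call a vertex \emph{low} if its degree is at most $D$, and \emph{high} otherwise. We first distinguish the low vertices, and then show that a reserve of $O(k/D)$ colours takes care of the others.

\begin{proposition}\label{prop:low}
Let $G$ be distinguishable with $k=k(G)$ sufficiently large, and let $D=\lfloor k^{1/7}\rfloor$. Then $G$ has a proper edge-colouring with $k+O(k/D)$ colours in which the set of low vertices is distinguished.
\end{proposition}

\begin{proposition}\label{prop:complete}
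Let $k=k(G)$, and let $D,K$ be integers with $2\le D\le k\le K$. If $G$ has a proper edge-colouring from $[K]$ in which the set of low vertices is distinguished, then $\vd(G)\le K+\lceil320k/D\rceil$.
\end{proposition}

Together these give Theorem~\ref{thm:main} for large $k$. For bounded $k$ we have $|V(G)|\le2^k$, so we may give every edge its own colour and adjust $C$.

For Proposition~\ref{prop:low}, we split the edges into layers (Section~\ref{sec:layers}) and colour each layer from its own palette (Section~\ref{sec:colour}). Low vertices which cannot yet be told apart are spread evenly over each palette by Lemma~\ref{lem:balance}. When they reach their last layer they must all receive different colours, which amounts to properly colouring a multigraph. The layers are chosen randomly to ensure that this multigraph has no overly dense odd set.

For Proposition~\ref{prop:complete}, we uncolour a sparse set of edges which meets every high vertex but few vertices of very small degree. We then rebalance the rest of the colouring (Section~\ref{sec:reserve}). This leaves few threats at each vertex, and the local lemma completes the colouring from the reserve (Section~\ref{sec:complete}).

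\subsection{Splitting the edges into layers}\label{sec:layers}

In this subsection and the next, assume the setting of Proposition~\ref{prop:low}, and put
\[
A:=D^3,\qquad p:=\frac1{A-2D^2},\qquad\lambda:=kp.
\]
Note that $\lambda\ge k/A\ge D^4$ and $A\lambda=k+O(k/D)$.

Call an edge \emph{low} if it has a low end. Two distinct edges $e,f$ are \emph{close} if there are low vertices $x\in e$ and $y\in f$ which are equal or adjacent. Each edge is close to at most $2D^2$ others. We will choose a map $\phi\colon E(G)\to[A]$, whose fibres we call \emph{layers}, such that
\begin{enumerate}[(L1)]
\item close edges lie in different layers.
\end{enumerate}

Given such a map, the \emph{profile} of a low vertex $v$ is the set $I(v):=\{\phi(e):v\in e\}$, which has size $d(v)$. Adjacent low vertices $u,v$ satisfy $I(u)\cap I(v)=\{\phi(uv)\}$. As $G$ has no isolated edge, it follows that
\begin{equation}\label{eq:profiles}
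\text{adjacent low vertices have different profiles.}
\end{equation}
The \emph{top edge} of a low vertex $v$ is its edge $vv^*$ in layer $\max I(v)$. If $v^*$ is low, has degree at least $2$, and also has $vv^*$ as its top edge, let the \emph{label} of $v$ be the second largest element of $I(v^*)$. Otherwise let the label be $0$. Write $N_I$ for the number of low vertices with profile $I$, and $N_{I,h}$ for the number of these with label $h$.

\begin{lemma}\label{lem:layers}
There is a map $\phi$ which satisfies \textup{(L1)} and, for all $I\subseteq[A]$ with $1\le|I|\le D$, the following.
\begin{enumerate}[\upshape(L1)]
\setcounter{enumi}{1}
\item Every layer has maximum degree at most $(1+1/D)\lambda+2$.
\item $N_I\le(1+1/D)\lambda^{|I|}$.
\item $N_{I,h}\le2Dp\lambda^{|I|}$ for all $h\in[A]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the edges which are not low arbitrarily. Split each vertex into as few pieces as possible, each holding either at most $A$ outgoing edges or at most $A$ incoming edges. The resulting graph is bipartite, so by K\H{o}nig's theorem it has a proper edge-colouring from $[A]$, which we use as $\phi$. A vertex with $m$ of these edges has at most $m/A+2\le mp+2$ of them in each layer.

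Now go through the low edges in any order. Put each one in a layer chosen uniformly from those which contain no earlier close edge. This ensures (L1), and there are always at least $1/p$ choices. A \emph{pattern} is a map $\sigma$ from a set of low edges to $[A]$. Write $|\sigma|$ for the size of its domain, and say that $\sigma$ \emph{occurs} if $\phi$ extends it. This has probability at most $p^{|\sigma|}$.

Consider an indexed family of patterns with $\sum_\sigma p^{|\sigma|}\le w$, in which the members that occur always have pairwise disjoint domains. Let $Z$ be the number that occur. Then $\EE\binom Zj\le w^j/j!$ for every $j$, so $\EE(1+\varepsilon)^Z\le e^{\varepsilon w}$ for $\varepsilon>0$. Given $y>0$, take $\varepsilon=y/(w+y)$ and use Markov's inequality together with $\ln(1+\varepsilon)\ge\varepsilon-\varepsilon^2/2$. This gives
\begin{equation}\label{eq:tail}
\PP[Z\ge w+y]\le\exp\left(-\frac{y^2}{2(w+y)}\right).
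\end{equation}
We apply \eqref{eq:tail} to three kinds of family. In each case its right-hand side is at most $e^{-D^2/4}$.

For (L2), fix a layer $i$ and a high vertex $x$ with $m'\ge1$ low edges. Take the patterns which put one of these edges in layer $i$, with $w=m'p\le\lambda$ and $y=\lambda/D$. If $Z<w+y$, then $x$ has at most $d(x)p+2+\lambda/D$ edges in layer $i$, as required. For all other vertices, (L2) holds automatically.

For (L3), let $d=|I|$. For each vertex $v$ of degree $d$, take all bijections from the edges at $v$ to $I$. Then $\sum_\sigma p^{|\sigma|}=n_d\,d!\,p^d\le\lambda^d$. By \eqref{eq:profiles}, the patterns that occur belong to distinct non-adjacent vertices, so they have disjoint domains. Use $w=\lambda^d$ and $y=w/D$.

For (L4), take each such bijection for which the edge $vv'$ mapped to $\max I$ has $v'$ low. Extend it in all possible ways by mapping another edge $f$ at $v'$ to $h$. Each vertex counted by $N_{I,h}$ gives a pattern that occurs, and $\sum_\sigma p^{|\sigma|}\le Dp\lambda^d$. Suppose that two distinct members occur, with data $(v,v',f)$ and $(u,u',g)$. By (L1), we have $u\ne v$ and $h\notin I$. By \eqref{eq:profiles}, $u$ and $v$ are not adjacent. So the two domains can meet only if $f=g$. But then the low vertices $u',v'$ are equal or adjacent, and $uu',vv'$ are close edges in the same layer, contrary to (L1). Use $w=y=Dp\lambda^d\ge D^2$.

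There are at most $k^D$ low vertices, so at most $Dk^D$ vertices have a low neighbour. Thus we have applied \eqref{eq:tail} at most $ADk^D+A^D+A^{D+1}=e^{O(D\log D)}$ times, and a union bound finishes the proof.
\end{proof}

\subsection{Colouring the layers}\label{sec:colour}

Fix $\phi$ as in Lemma~\ref{lem:layers}, and put
\[
\Lambda:=(1+6/D)\lambda,\qquad\mu:=3\lambda/D^2,\qquad q:=\lceil(1+9/D)\lambda\rceil.
\]
We colour layers $1,\dots,A$ in turn, each properly from its own palette of $q$ colours. This uses $Aq=k+O(k/D)$ colours.

At any time, the \emph{record} of a low vertex consists of its profile and the colours given so far to its edges. We maintain the following property.
\begin{enumerate}[(P)]
\item[(P)] For each record with profile $I$ in which $j<|I|$ edges are coloured, and each $h\in[A]\cup\{0\}$, at most $N_{I,h}q^{-j}+4$ vertices have this record and label $h$.
\end{enumerate}
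This is trivial at the start. Suppose that it holds just before we colour layer $i$, and let $G_i$ be the spanning subgraph formed by this layer. A low vertex $v$ has degree $1$ in $G_i$ if $i\in I(v)$, and degree $0$ otherwise. Partition the low vertices with $\max I(v)=i$ into \emph{groups} according to their records. We first show that $G_i$ can be coloured so that every group is distinguished.

Let $M$ be obtained from $G_i$ by identifying each group to a single vertex. By \eqref{eq:profiles}, $M$ has no loops. Summing (P) over the labels and using (L3) and $q\ge\lambda$, we see that a group with a profile $I$ of size $d$ has at most
\[
N_Iq^{1-d}+4(A+1)\le(1+1/D)\lambda+5D^3\le\Lambda
\]
members. Together with (L2), this gives $\Delta(M)\le\Lambda$.

Next consider two groups $X,Y$ which are adjacent in $M$. Every edge of $G_i$ between them is the top edge of both of its ends. As $G$ has no isolated edge, we may assume that the vertices of $Y$ have degree at least $2$ in $G$. All vertices of $X$ with a $G_i$-neighbour in $Y$ then have the same label $h\in[A]$, namely the second largest element of the profile of $Y$. Let $I$ be the profile of $X$. By (P) and (L4), the number of edges of $M$ between $X$ and $Y$ is at most
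\[
N_{I,h}q^{1-|I|}+4\le2Dp\lambda+4\le\mu.
\]
Two vertices of $M$ which are not groups are joined by at most $1\le\mu$ edges.

Now let $U\subseteq V(M)$ have odd size $u\ge3$, and split it into the groups and the other vertices. One of the two parts has at most $(u-1)/2$ vertices, so at most $\Lambda(u-1)/2$ edges run between the parts. At most $\mu\binom u2$ edges lie within the parts. Also $e(U)\le\Lambda u/2$. Hence
\[
\frac{2e(U)}{u-1}\le\Lambda+\min\left\{\mu u,\ \frac{\Lambda}{u-1}\right\}\le\Lambda+\frac{3\lambda}D,
\]
where we use the first term of the minimum if $u\le D$, and the second otherwise. As also $\sqrt{\Lambda/2}\le3\lambda/D$, Theorem~\ref{thm:multi} gives $\chi'(M)\le q$. A proper colouring of $M$ is a proper colouring of $G_i$ in which every group is distinguished.

To restore (P), apply Lemma~\ref{lem:balance} to $G_i$. The groups are the protected cells. The other low vertices with $i\in I(v)$ are divided into cells according to their records and labels, and all remaining vertices form one further cell. Colour layer $i$ as the lemma provides. Each group is still distinguished. In an unprotected cell of size at most $N_{I,h}q^{-j}+4$, any given colour is seen by at most
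\[
\frac{N_{I,h}q^{-j}+4}{q}+2\le N_{I,h}q^{-j-1}+4
\]
vertices. Records with $i\notin I$ do not change, so (P) continues to hold.

Finally, suppose that two low vertices end with the same colour set. Since the palettes are disjoint, they have the same profile $I$ and the same colour in each layer. They therefore belonged to the same group in layer $\max I$, where they received different colours. This contradiction proves Proposition~\ref{prop:low}. \qed

\subsection{Choosing the reserve edges}\label{sec:reserve}

From now on assume the setting of Proposition~\ref{prop:complete}. Given $R\subseteq E(G)$, write $r(v)$ for the number of edges of $R$ at $v$, and $V_{d,r}$ for the set of vertices with $d(v)=d$ and $r(v)=r$.

\begin{lemma}\label{lem:reserve}
There is a set $R\subseteq E(G)$ with the following properties.
\begin{enumerate}[\upshape(R1)]
\item Every high vertex $v$ has $r(v)\ge2$, and every edge of $R$ has a high end.
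\item If $r(v)\ge2$, then $r(v)\le5d(v)/D$.
\item $|V_{d,1}|\le2dn_d/D+1$ for every $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a network with a source, a sink, a node $v^+$ for each high vertex $v$, a node $w^-$ for each vertex $w$, and a node $z_d$ for each degree $d$. Include an arc of capacity $2$ from the source to each $v^+$, and an arc $v^+w^-$ of capacity $1$ whenever $vw\in E(G)$. Include also an arc $w^-z_{d(w)}$ of capacity $\lceil2d(w)/D\rceil$ for each $w$, and an arc of capacity $\lceil2dn_d/D\rceil$ from each $z_d$ to the sink.

Sending $2/d(v)\le2/D$ along every arc $v^+w^-$ defines a feasible flow which saturates the arcs leaving the source. So there is an integral flow which does the same. Let $R$ consist of the edges $vw$ for which $v^+w^-$ or $w^+v^-$ carries flow.

Property (R1) is immediate. A high vertex has $r(v)\le2+\lceil2d(v)/D\rceil\le5d(v)/D$. A low vertex has $r(v)\le\lceil2d(v)/D\rceil\le2$, so $r(v)=2$ forces $d(v)>D/2$. This gives (R2). Finally, each vertex of $V_{d,1}$ is low and so passes one unit of flow to $z_d$, which gives (R3).
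\end{proof}

Fix such a set $R$, and restrict the given colouring to $G-R$. Every vertex with $r(v)=0$ is low and keeps its colour set, so each set $V_{d,0}$ is distinguished. Apply Lemma~\ref{lem:balance} to $G-R$ with the non-empty sets $V_{d,r}$ as cells, protecting those with $r=0$. Fix the resulting colouring of $G-R$ from $[K]$.

Call two distinct vertices \emph{rivals} if they lie in the same cell and have the same colour set in $G-R$. A vertex with $r(v)=0$ has no rival, and a vertex of $V_{d,r}$ has at most
\begin{equation}\label{eq:rivals}
|V_{d,r}|\Big/\binom K{d-r}+2
\end{equation}
rivals. This bound takes the place of the test function estimates in~\cite{JMS}.

\subsection{Completing the colouring}\label{sec:complete}

Let $t:=\lceil320k/D\rceil$, so that $t\ge320$. Give each edge of $R$ one of $t$ new colours, uniformly and independently. We wish to avoid two types of event.
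\begin{itemize}
\item For adjacent edges $e,f\in R$, let $E_{e,f}$ be the event that they receive the same colour.
\item For rivals $u,v$, let $B_{u,v}$ be the event that the edges of $R$ at $u$ receive distinct colours, and the edges of $R$ at $v$ receive the same set of colours.
\end{itemize}
If none of these occurs, then the colouring of $G$ is proper. Two vertices with equal colour sets would have the same degree, the same number of new colours, and the same old colours, so they would be rivals. Hence the colouring is also vertex-distinguishing. It remains to check the hypothesis of Lemma~\ref{lem:lll}.

By (R2), we have $r(v)\le5k/D$ for all $v$. Each $E_{e,f}$ has weight $4/t$, so the events of this type involving a given edge have total weight at most
\begin{equation}\label{eq:properweight}
2\cdot\frac{5k}D\cdot\frac4t\le\frac18.
\end{equation}

Now fix $u\in V_{d,r}$ with $r\ge1$, and let $W(u)$ be the total weight of the events $B_{u,v}$. Define $g(s):=4^ss!\,t^{-s}$. Since $g(s)/g(s-1)=4s/t$, this function is decreasing on the integers $1\le s\le5k/D$.

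Each $B_{u,v}$ involves at most $2r$ variables. If $uv\notin R$, then conditioning on the colours at $u$ gives $\PP[B_{u,v}]\le r!\,t^{-r}$, so the weight is at most $g(r)$. If $uv\in R$, then $r\ge2$ by (R1), because $r(u)=r(v)=r$ and one of $u,v$ is high. In this case $\PP[B_{u,v}]\le(r-1)!\,t^{1-r}$, so the weight is at most $tg(r)/r$. There are at most $r$ such vertices $v$, and together they contribute at most $tg(r)\le tg(2)=32/t\le1/10$. Using \eqref{eq:rivals} and $2g(r)\le8/t\le1/40$, we obtain
\begin{equation}\label{eq:W}
W(u)\le\frac{|V_{d,r}|\,g(r)}{\binom K{d-r}}+\frac1{40}+\frac1{10}.
\end{equation}

To bound the first term, observe that
\[
\binom kd\binom dr=\binom k{d-r}\binom{k-d+r}r\le\binom K{d-r}\frac{k^r}{r!}.
\]
Since $4k/t\le D/80$ and $\binom dr\ge(d/r)^r$, it follows that
\begin{equation}\label{eq:mainterm}
\frac{|V_{d,r}|\,g(r)}{\binom K{d-r}}\le\frac{|V_{d,r}|}{\binom kd}\left(\frac{Dr}{80d}\right)^r.
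\end{equation}
If $r\ge2$, then (R2) and $|V_{d,r}|\le\binom kd$ bound the right-hand side by $16^{-r}\le3/80$. If $r=1$, then (R3) and $d\binom kd\ge k\ge D$ bound it by
\[
\frac{2dn_d/D+1}{\binom kd}\cdot\frac D{80d}\le\frac1{40}+\frac1{80}=\frac3{80}.
\]
Thus \eqref{eq:W} gives $W(u)\le13/80$ in all cases.

An edge of $R$ is involved in $B_{u,v}$ only if $u$ or $v$ is one of its ends. By \eqref{eq:properweight}, the events involving any given edge therefore have total weight at most $1/8+2\cdot13/80<1/2$. Lemma~\ref{lem:lll} now yields a vertex-distinguishing colouring with $K+t$ colours. This proves Proposition~\ref{prop:complete}, and with it Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{ATT} M.~Aigner, E.~Triesch, and Zs.~Tuza, \emph{Irregular assignments and vertex-distinguishing edge-colorings of graphs}, Combinatorics '90, Ann. Discrete Math. \textbf{52} (1992), 1--9.

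\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, fourth ed., Wiley, 2016.

\bibitem{BBS} P.~N. Balister, B.~Bollob\'as, and R.~H. Schelp, \emph{Vertex distinguishing colorings of graphs with $\Delta(G)=2$}, Discrete Math. \textbf{252} (2002), 17--29.

\bibitem{BKLS} P.~N. Balister, A.~Kostochka, H.~Li, and R.~H. Schelp, \emph{Balanced edge colorings}, J. Combin. Theory Ser. B \textbf{90} (2004), 3--20.

\bibitem{BHLW} C.~Bazgan, A.~Harkat-Benhamdine, H.~Li, and M.~Wo\'zniak, \emph{On the vertex-distinguishing proper edge-colorings of graphs}, J. Combin. Theory Ser. B \textbf{75} (1999), 288--301.

\bibitem{BCDP} P.~Bennett, R.~Cushman, A.~Dudek, and P.~Pra{\l}at, \emph{The Erd\H{o}s--Gy\'arf\'as function $f(n,4,5)=\frac56n+o(n)$ --- so Gy\'arf\'as was right}, J. Combin. Theory Ser. B \textbf{169} (2024), 253--297.

\bibitem{BS} A.~C. Burris and R.~H. Schelp, \emph{Vertex-distinguishing proper edge-colorings}, J. Graph Theory \textbf{26} (1997), 73--82.

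\bibitem{CHS} J.~\v{C}ern\'y, M.~Hor\v{n}\'ak, and R.~Sot\'ak, \emph{Observability of a graph}, Math. Slovaca \textbf{46} (1996), 21--31.

\bibitem{CYZ} G.~Chen, X.~Yu, and W.~Zang, \emph{Approximating the chromatic index of multigraphs}, J. Comb. Optim. \textbf{21} (2011), 219--246.

\bibitem{Cz} S.~Czerwi\'nski, \emph{An asymptotic version of the Burris--Schelp conjecture for regular graphs of fixed degree}, arXiv:2611.40105 (2026).

\bibitem{Ed} K.~Edwards, \emph{The harmonious chromatic number of bounded degree graphs}, J. London Math. Soc. (2) \textbf{55} (1997), 435--447.

\bibitem{GSWZ} Y.~Gao, S.~Shan, G.~Wang, and Y.~Zhou, \emph{Vertex-distinguishing edge coloring of graphs}, preprint (2025).

\bibitem{JMS} F.~Joos, D.~Mubayi, and Z.~Smith, \emph{Conflict-free hypergraph matchings and coverings}, arXiv:2407.18144 (2024).

\bibitem{Sch} D.~Scheide, \emph{Graph edge colouring: Tashkinov trees and Goldberg's conjecture}, J. Combin. Theory Ser. B \textbf{100} (2010), 68--96.

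\end{thebibliography}

\appendix

\section{Proofs of Applications}\label{sec:appendix}

\subsection{Proof of Theorem~\ref{thm:mindeg}}

Take $D=\delta-1$, so that $2\le D\le k$ and there are no low vertices. Since $\Delta(G)\le k$, Vizing's theorem gives a proper edge-colouring with $K=k+1$ colours. The result follows from Proposition~\ref{prop:complete}. \qed

\subsection{Proof of Theorem~\ref{thm:irregular}}

In a vertex-distinguishing colouring, different vertices see different multisets, so the upper bound follows from Theorem~\ref{thm:main}. For the lower bound, let $c=c(G)$. There are $\binom{c+d-1}d$ multisets of $d$ colours, so $n_d\le\binom{c+\Delta(G)-1}d$ for every $d\le\Delta(G)$. Hence $k(G)\le c+\Delta(G)-1$. \qed

\end{document}
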